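\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem*{mythm*}{Theorem}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylemma}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem*{mycor*}{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myex}[mythm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ht}{\widehat{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}

\title{$2$-Representation Finite Algebras are Fractionally Calabi--Yau}
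\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Herschend and Iyama proved that $d$-representation finite algebras are twisted fractionally Calabi--Yau, and asked whether the twist can be removed. We show that it can be removed for every twisted fractionally Calabi--Yau algebra of global dimension at most $2$ over a perfect field. In particular, every connected $2$-representation finite algebra is fractionally Calabi--Yau.

It follows that the $3$-preprojective algebras of these algebras, and their mutations along Nakayama orbits, are periodic and have Nakayama automorphisms of finite order. The proof combines a Frobenius map on Hochschild homology with Bowditch's characterisation of surface groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An algebra $\Lambda$ of finite global dimension is fractionally Calabi--Yau if a power of the Serre functor of its bounded derived category is a shift. Tensor algebras of species of Dynkin type are the basic examples. Their analogues in global dimension $d$ are the $d$-representation finite algebras of Iyama and Oppermann \cite{IO11}. Herschend and Iyama proved in \cite{HI11a} that a connected $d$-representation finite algebra is \emph{twisted} fractionally Calabi--Yau: a power of the Serre functor is a shift composed with an algebra automorphism. They asked whether such an automorphism must have finite order modulo inner automorphisms.

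This question is closely related to the periodicity conjecture of Erdmann and Skowro\'nski \cite{ES15}, which predicts that twisted periodic algebras are periodic. Chan, Darp\"o, Iyama and Marczinzik showed in \cite{CDIM} that, for algebras of finite global dimension, the question is equivalent to the periodicity conjecture for trivial extensions. For a $d$-representation finite algebra, Grant showed in \cite{Gra} that it amounts to the finiteness of the order of the graded Nakayama automorphism of the $(d+1)$-preprojective algebra. The answer is clearly positive when the outer automorphism group is finite, and it is known in families where the twist can be computed, see \cite{HI11a,CDIM}.

Enomoto recently disproved the periodicity conjecture \cite{Eno}. The simple modules of his algebra have period $4$, and the algebra is a deformation of a self-injective Jacobian algebra \cite{BHS}. It is thus close to the twisted $4$-periodic algebras that arise for $d=2$. These are the $3$-preprojective algebras of $2$-representation finite algebras, which over an algebraically closed field are the self-injective Jacobian algebras with a cut \cite{HI11b}. S\"oderberg \cite{Sod} constructed such algebras from species and described how their Nakayama automorphisms change under mutation, thereby producing twisted periodic algebras for the derived Auslander-Iyama correspondence \cite{JKM}. Our main theorem shows that none of the algebras arising for $d=2$ behaves like Enomoto's example.

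\begin{mythm*}(Theorem~\ref{main})
Let $\Lambda$ be a finite dimensional algebra of global dimension at most $2$ over a perfect field. If $\Lambda$ is twisted fractionally Calabi--Yau, then it is fractionally Calabi--Yau. In particular, every connected $2$-representation finite algebra is fractionally Calabi--Yau.
\end{mythm*}

There is no assumption on the characteristic or on the automorphism group, and the quiver may have oriented cycles.

\begin{mycor*}(Corollaries~\ref{cor-triv}, \ref{cor-cluster} and \ref{cor-QP})
\begin{enumerate}
\item The periodicity conjecture holds for trivial extensions of algebras of global dimension at most $2$.
\item If $\Lambda$ is $2$-representation finite, then the shift functor of its cluster category $\mathcal{C}_\Lambda$ has finite order. The endomorphism algebra of any $2\Z$-cluster tilting object in $\mathcal{C}_\Lambda$ is periodic, and its Nakayama automorphism has finite order modulo inner automorphisms.
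\item Over an algebraically closed field of characteristic zero, the last two conclusions hold for every self-injective Jacobian algebra of a weighted homogeneous potential.
\end{enumerate}
\end{mycor*}

Let us describe the proof. Suppose that the $m$-th power of the Serre functor is a shift twisted by $\varphi$. If the semisimple part of $\varphi$ has infinite order modulo inner automorphisms, then the algebra has an infinite Galois covering $B$. We reduce modulo a large prime $p\equiv-1 \pmod m$. On $B$, the $p$-th power of the Serre functor is then essentially a shift of its inverse. A Frobenius map therefore carries the class dual to $1\in\HH^0(B)$ to a finitely supported Hochschild cohomology class $\kappa$ of degree $2$. We prove that $\kappa\neq0$, and we use this twice. First, it forces all nilpotent derivations of $B$ to be inner, and this allows us to pass to a covering with $\HH^1(B)=0$. Second, if $\pi$ is the group of that covering, then $\kappa$ spans an invariant line in $H^2(\pi,k\pi)$, on which $\pi$ acts through a power of the twist. By a theorem of Bowditch \cite{Bow}, $\pi$ is virtually a surface group, so it acts on this line by signs. After deforming the relations we may assume that the eigenvalues of $\varphi$ reduce to elements of $\F_p$, and then we obtain a bound on their order that does not depend on $p$. The statement on nilpotent derivations also takes care of the unipotent part of $\varphi$.

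The Frobenius map is an elementary case of Kaledin's non-commutative Cartier isomorphism \cite{Kal}, with coefficients in a bimodule as in the work of Lipshitz and Treumann \cite{LT}. We include a direct proof of what we need. Pink and Roessler \cite{PR} used reduction modulo $p$ in a similar spirit to show that certain line bundles are torsion. The connection between diagonalisable derivations and coverings is well known, see \cite{LeM}.

The bound on the global dimension is essential to the argument. We do not settle the question of Herschend and Iyama in global dimension at least $3$, nor periodicity for arbitrary self-injective potentials.

\subsection{Outline}
Section~\ref{sec-prel} fixes notation and recalls Bowditch's theorem. In Section~\ref{sec-frob} we construct the Frobenius map. In Section~\ref{sec-p} we bound the order of the twist in suitable positive characteristics, and in Section~\ref{sec-main} we deduce the main theorem. Section~\ref{sec-app} contains the applications to periodicity.

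\section{Preliminaries}\label{sec-prel}
In this section we define the twist and collect the facts on coverings and groups that we need.

\subsection{Conventions}
We write $\K$ for a perfect field, $k$ for an algebraically closed field and $D$ for the duality over the ground field. Complexes are indexed homologically, so that $M[n]$ lies in degree $n$. Tensor powers $M^{\otimes j}$ of a bimodule over an algebra are derived. For an automorphism $u$, the bimodule $M_u$ is $M$ with right action $x\cdot b=xu(b)$. Automorphisms fix the chosen primitive idempotents, and derivations vanish on them.

\subsection{The Twist}
\begin{mydef}
A finite dimensional $\K$-algebra $\Lambda$ of finite global dimension is \emph{twisted fractionally Calabi--Yau} if $(D\Lambda)^{\otimes m}\cong L[n]$ in the derived category of bimodules, for some $m>0$, $n\in\Z$ and some invertible bimodule $L$. It is \emph{fractionally Calabi--Yau} if one can take $L=\Lambda$.
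\end{mydef}

The first condition follows from the corresponding condition on functors in \cite{HI11a}, and the second implies the corresponding condition on functors. Thus our task is to show that $L$ has finite order.

Until the end of Section~\ref{sec-main}, $A$ denotes a basic connected $k$-algebra of dimension $d$ and global dimension at most $2$, with quiver $Q$, primitive idempotents $e_i$ and radical $J$, such that
\begin{equation}\label{eq-CY}
(DA)^{\otimes m}\cong L[n].
\end{equation}
Replacing $m$ by a multiple, we assume that $n$ is even and that $L$ induces the trivial permutation of the simple modules. Choose $\theta_i\in e_iLe_i$ lifting a basis of the line $e_i(L/LJ)e_i$. Then $\theta=\sum\theta_i$ generates $L$ freely on either side, and $\theta a=\varphi(a)\theta$ defines an automorphism with $L\cong A_\varphi$. We call $\varphi$ the \emph{twist}. It is unique up to inner automorphisms. These act on $J/J^2$ as \emph{vertex scalings}, that is, by scalars of the form $\lambda_j/\lambda_i$ on $e_j(J/J^2)e_i$.

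In a grading of $A$ by a group $\pi$ we require that the $e_i$ have trivial degree and that $J$ is homogeneous. Then $L$ is graded, and we write $c_i\in\pi$ for the degree of $e_i(L/LJ)e_i$.

\begin{mylemma}\label{lem-degree}
If $\pi=\Z^r$ and the $\theta_i$ are homogeneous, then all $c_i$ are equal and $\varphi$ preserves degrees.
\end{mylemma}
\begin{proof}
The automorphism $\varphi$ maps the finite dimensional graded space $e_j(J/J^2)e_i$ onto itself and shifts degrees by $c_j-c_i$. Hence $c_i=c_j$ whenever this space is non-zero, and $Q$ is connected.
\end{proof}

\subsection{Coverings}
A grading by $\pi$ defines a covering $B$ of $A$. This is the non-unital algebra with idempotents $e_x$, for $x=(i,g)\in Q_0\times\pi$, and with $e_{(j,h)}Be_{(i,g)}=e_jA_{h^{-1}g}e_i$. The group $\pi$ acts on $B$, freely on the vertices $x$. We always replace $B$ by a connected component and $\pi$ by its stabiliser, which we call the \emph{group of the grading}. It consists of the degrees of the closed walks at a vertex. The case $B=A$ is allowed. An automorphism or a derivation of $B$ is called unipotent, nilpotent or diagonalisable if it is so on each $e_yBe_x$. These spaces have dimension at most $d$.

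Put $DB=\bigoplus_{x,y}D(e_yBe_x)$. For an automorphism $u$ of $B$ let
\[
\mathcal{Z}_u(B)=\Big\{z\in\prod_xe_xBe_x \;\Big|\; zb=u(b)z\text{ for all }b\in B\Big\},\qquad \mathcal{Z}(B)=\mathcal{Z}_1(B).
\]
We call $u$ inner if $\mathcal{Z}_u(B)$ contains an invertible element. Let $\pt_x\in D(e_xBe_x)$ be the functional with value $1$ on $e_x$ that vanishes on the radical. It is fixed by all automorphisms.

\begin{mylemma}\label{lem-pt}
An element of $\mathcal{Z}_u(B)$ is either invertible or has all its components in the radical. The class of $\pt_x$ in $\HH_0(B,(DB)_u)$ is non-zero if and only if $u$ is inner.
\end{mylemma}
\begin{proof}
Reading $z_yb=u(b)z_x$ modulo $\rad^2B$, for an arrow $b$ from $x$ to $y$, shows that $z_x$ is invertible if and only if $z_y$ is. This gives the first claim. The second follows, because the dual space of $\HH_0(B,(DB)_u)$ is $\mathcal{Z}_u(B)$.
\end{proof}

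Let $E=\bigoplus_xke_x$, and let $R$ be the truncated bar resolution of $B$:
\[
R_0=B\otimes_EB,\qquad R_1=B\otimes_EB\otimes_EB,\qquad R_2=\ker(R_1\to R_0).
\]
All automorphisms of $B$, and the group $\pi$, act on $R$. The projective dimension of $A$ as a bimodule equals its global dimension \cite{Hap}, so $R_i\cong B\otimes_EU_i\otimes_EB$ for $E$-bimodules $U_i$. In particular $\HH^3(B)=0$. For a bimodule $M$ put $M_\natural=M/[B,M]$. The bimodule dual $\Theta$ of $R$, with terms $B\otimes_EDU_i\otimes_EB$, is inverse to $DB$ in the derived category. The complex
\[
C(B,M)=(\Theta\otimes_BM)_\natural,\qquad C^i(B,M)=\bigoplus_{x,y}\Hom_k(e_yU_ie_x,e_yMe_x)\quad(i=0,1,2),
\]
is the complex of finitely supported Hochschild cochains. Replacing the sum by a product gives a complex computing $\HH^*(B,M)$.

\subsection{Surface Groups}
A group $\pi$ is $FP_2$ over $k$ if there is an exact sequence $C_2\to C_1\to C_0\to k\to0$ in which the $C_i$ are finitely generated free $k\pi$-modules.

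\begin{mythm}\cite{Bow}\label{bowditch}
Let $\pi$ be $FP_2$ over a field $k$. If $H^2(\pi,k\pi)$ has a one-dimensional $\pi$-invariant subspace, then $\pi$ has a subgroup of finite index that is the fundamental group of a closed aspherical surface.
\end{mythm}

We use it in the following form.

\begin{mylemma}\label{lem-group}
Let $\pi$ be an infinite group, let $C=(C^0\to C^1\to C^2)$ be a complex of finitely generated free $k\pi$-modules, and let $\overline{C}$ be obtained from $C$ by allowing infinite linear combinations. Assume that $H^1(\overline{C})=0$ and that $H^0(\overline{C})$ is zero or the trivial module $k$. If $H^2(C)$ has a one-dimensional submodule, with character $\chi$, then $H^0(\overline{C})=k$ and $\chi^2=1$.
\end{mylemma}
\begin{proof}
Put $C_i=\Hom_{k\pi}(C^i,k\pi)$, so that $\overline{C}$ is the $k$-dual of $C_2\to C_1\to C_0$. Since $\pi$ is infinite, a product of copies of $k\pi$ has no non-zero finite dimensional submodule. If $H^0(\overline{C})=0$, then $C_2\to C_1\to C_0\to0$ is exact and hence split. Then $H^2(C)$ is projective, which is impossible.

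Thus $C_2\to C_1\to C_0$ begins a free resolution of $k$. Extending the resolution, we see that $H^2(\pi,k\pi)$ is the kernel of a map from $H^2(C)$ to a product of copies of $k\pi$. It therefore contains the given submodule, and Theorem~\ref{bowditch} applies. For a virtual surface group we have $H^2(\pi,\Z\pi)\cong\Z$ and $H^2(\pi,k\pi)=H^2(\pi,\Z\pi)\otimes k$, so $\pi$ acts by signs.
\end{proof}

\section{Cyclic Tensor Powers and the Frobenius Map}\label{sec-frob}
In this section $k$ has odd characteristic $p$ and $B$ is a covering of $A$. We write $C_p=\langle\sigma\rangle$ for the cyclic group of order $p$, $\Ht^*$ for its Tate hypercohomology and $\varepsilon$ for a generator of $\Ht^1(\F_p)$.

\subsection{Cyclic Tensor Powers}
For a bimodule $M$ put $P=R\otimes_BM$. Then $P_\natural$ computes $\HH_*(B,M)$. Define
\[
X(M)=(P\otimes_B\cdots\otimes_BP)_\natural\qquad(p\text{ factors}).
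\]
The terms of $P$ have the form $B\otimes_EV$ for right modules $V$, so $X(M)$ computes $\HH_*(B,M^{\otimes p})$. We let $\sigma$ act on $X(M)$ by moving the last factor to the front, with the Koszul sign.

Automorphisms of $B$ act on $X(DB)$ and commute with $\sigma$. If $u^p=1$, then
\begin{equation}\label{eq-untwist}
X((DB)_u)\to X(DB),\qquad y_0\otimes y_1\otimes\cdots\otimes y_{p-1}\mapsto y_0\otimes u(y_1)\otimes\cdots\otimes u^{p-1}(y_{p-1}),
\end{equation}
is an isomorphism of complexes. It turns the action of $\sigma$ into that of $u\sigma$.

\subsection{The Frobenius Map}
\begin{myprop}\label{prop-frob}
\begin{enumerate}
\item There is an additive map $\Fr:\HH_0(B,M)\to\Ht^0(X(M))$, natural in $M$, that sends the class of $f\in e_xMe_x$ to the class of $f\otimes\cdots\otimes f$.
\item If $M=DB$ and $0\neq h\in\HH_0(B,M)$, then $\varepsilon\cdot\Fr(h)\neq0$.
\end{enumerate}
\end{myprop}
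\begin{proof}
(1) For $y\in e_xP_ie_x$ the element $y^{(p)}=y\otimes\cdots\otimes y$ of $X(M)_{pi}$ is invariant. It is additive in $y$ modulo norms, and $(by)^{(p)}=(yb)^{(p)}$ for $b\in e_xBe_{x'}$ and $y\in e_{x'}P_ie_x$. We obtain Frobenius semilinear maps
\begin{equation}\label{eq-diag}
(P_i)_\natural\to\Ht^0(X(M)_{pi}).
\end{equation}
For $i=0$ we compose with $\Ht^0(X(M)_0)\to\Ht^0(X(M))$. An element $y\in e_xP_1e_x$ defines a map from the contractible complex $I=(k\to k)$ to $e_xPe_x$, and hence an equivariant map $I^{\otimes_kp}\to X(M)$. The class of $(\partial y)^{(p)}$ comes from $\Ht^0(I^{\otimes_kp})=0$. Thus the composite vanishes on boundaries.

(2) Let $W$ be the ring of Witt vectors of $k$. Since $\HH^3(B)=0$, the algebra $B$ lifts to a $W$-algebra with the same idempotents in which each $e_yBe_x$ is replaced by a free module. The resolution $R$, the modules $U_i$ and the bimodule $DB$ lift with it. Hence $X(M)=\widetilde X/p\widetilde X$, where $\widetilde X$ is defined over $W$ in the same way.

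The complex $\widetilde X$ has a basis of cyclically composable words of length $p$, whose letters are basis elements of the lifts of $U_i\otimes_EM$. The group $C_p$ permutes this basis up to sign. The fixed words are the $p$-th powers of the letters forming a basis of the lifts of $(P_i)_\natural$. Now $\Ht^a(W)$ is $k$ for even $a$ and zero for odd $a$. Hence $\Ht^a(\widetilde X_j)$ vanishes unless $a$ is even and $j=pi$ with $i\in\{0,1,2\}$, and in that case the analogue of \eqref{eq-diag} identifies it with $(P_i)_\natural$.

Consider the spectral sequence from the groups $\Ht^a(\widetilde X_j)$ to $\Ht^*(\widetilde X)$. Its $r$-th differential lowers $j$ by $r$ and $a$ by $r-1$. By parity it vanishes for $r=2p$, so it can be non-zero only for $r=p$. Comparison with $I^{\otimes p}$, now over $W$, shows that for $y$ of degree $1$ this differential sends $y^{(p)}$ to a multiple of $(\partial y)^{(p)}$. Therefore $\HH_0(B,M)$ embeds in $\Ht^0(\widetilde X)$. Let $\tilde h\neq0$ be the image of $h$. It reduces to $\Fr(h)$ modulo $p$. If $\beta$ is the Bockstein homomorphism, then $\beta(\varepsilon\cdot\Fr(h))=\beta(\varepsilon)\cdot\tilde h$. This is non-zero because $\beta(\varepsilon)$ is a unit in $\Ht^*(W)$.
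\end{proof}

\section{The Twist in Positive Characteristic}\label{sec-p}
In this section $k$ has characteristic $p\equiv-1\pmod m$, and $p$ is larger than a constant depending only on $m$ and $d$. In particular, unipotent automorphisms satisfy $u^p=1$ and correspond to nilpotent derivations under $\exp$ and $\log$, and derivations preserve the radical. Put
\[
q=(p+1)/m,\qquad N=nq.
\]
Then $q$ is prime to $p$ and $N$ is even. We consider coverings $B$ such that $M=DB$ satisfies
\begin{equation}\label{eq-cover}
M^{\otimes m}\cong B_v[n]\quad\text{for a unipotent automorphism }v.
\end{equation}
Write $X=X(M)$. Since $M^{\otimes p}\cong\Theta\otimes_BB_{v^q}[N]$, we have
\begin{equation}\label{eq-rows}
H_{N-i}(X)\cong H^i(C(B,B_{v^q})).
\end{equation}
So the homology of $X$ lies in degrees $N-2$, $N-1$ and $N$.

\subsection{Twisted Centres}
The next lemma is only needed when the quiver has oriented cycles.

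\begin{mylemma}\label{lem-centre}
If $u$ is unipotent, then every non-zero element of $\mathcal{Z}_u(B)$ is invertible. In particular $\mathcal{Z}(B)=k$.
\end{mylemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem-pt} the non-invertible elements form a subspace, on which $u$ acts with $u^p=1$. So it contains some $z\neq0$ with $u(z)=z$, and $z^d=0$. Right multiplication by $z$ is a bimodule map $\zeta:M_u\to M$. We claim that $X(\zeta)=0$ in the derived category of $kC_p$. Given this, Proposition~\ref{prop-frob} shows that $\zeta$ induces zero on $\HH_0$. But for $f\in D(e_xBe_x)$ the value of $\zeta(f)$ on $1\in\mathcal{Z}(B)$ is $f(z_x)$. Hence $z=0$, a contradiction.

To prove the claim, consider the chain map $F(y)=zy-u(y)z$ on $R$. Define $h$ on $R_0$ by $h(b\otimes b')=u(b)\otimes z\otimes b'$, on $R_1$ by $h=F-h\partial$, and put $h=0$ on $R_2$. Then
\[
\partial h+h\partial=F,\qquad h(byb')=u(b)h(y)b',\qquad hu=uh,\qquad h^2=0.
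\]
The last identity holds because $h$ commutes with $F$. Since $zf=u(f)z$ for $f\in M$, the operator $h\otimes1$ on $P=R\otimes_BM$ satisfies the same identities.

For $\mathbf j\in\Z^p$ let $X_{\mathbf j}$ be the cyclic tensor product of $p$ copies of $P$ in which the factors $i-1$ and $i$ are balanced by $y\,u^{j_i}(b)\otimes y'=y\otimes by'$. Indices are read modulo $p$. Thus $X_{\mathbf 0}=X$ and $X_{\mathbf 1}=X(M_u)$, where $\mathbf 1=(1,\dots,1)$. Let $z_i$, $u_i$ and $h_i$ act on the $i$-th factor by left multiplication by $z$, by $u$ and by $h\otimes1$. The operators $z_i$ and $h_i$ lower $j_i$ by one, while $u_i$ lowers $j_i$ and raises $j_{i+1}$ by one. They define a $C_p$-equivariant action on $\bigoplus X_{\mathbf j}$ of the Koszul algebra
\[
K=\frac{k[z_1,\dots,z_p,u_1^{\pm1},\dots,u_p^{\pm1}]}{(z_1^d,\dots,z_p^d)}\otimes\textstyle\bigwedge(h_1,\dots,h_p),\qquad \partial h_i=z_i-z_{i+1}u_i.
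\]
Give $z_i$ and $h_i$ weight $1$ and $u_i$ weight $0$. Resolve the relations $z_2^d,\dots,z_p^d$ by exterior generators of weight $d$, and use $h_1,\dots,h_{p-1}$ to eliminate $z_2,\dots,z_p$. This shows that $K$ is quasi-isomorphic to a Koszul complex over $k[z_1,u_1^{\pm1},\dots,u_p^{\pm1}]/(z_1^d)$ whose generators have weight at most $d$. Hence $H_j(K)$ lies in weights less than $(j+1)d$.

Let $K'$ be the summand of $K$ that changes $\mathbf j$ by $-\mathbf 1$. It has weight $p\ge3d$, so its homology lies in degrees at least $3$. By \eqref{eq-untwist} and \eqref{eq-rows}, the homology of $\Hom_k(X_{\mathbf 1},X_{\mathbf 0})$ lies in degrees at most $2$. Thus the action map $K'\to\Hom_k(X_{\mathbf 1},X_{\mathbf 0})$ vanishes in the derived category of $kC_p$. It sends the invariant cycle $z_1\cdots z_p$ to $X(\zeta)$, and the claim follows.
\end{proof}

In particular $\HH_0(B,M)$ is one-dimensional, and all $\pt_x$ have the same class $\pt$.

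\subsection{Nilpotent Derivations}
\begin{mylemma}\label{lem-small}
For every unipotent automorphism $u$, the operator $(u\sigma-1)^{p-2}$ vanishes on $H_*(X)$.
\end{mylemma}
\begin{proof}
The spaces $e_yH_j(M^{\otimes p})e_x$ are isomorphic to homology spaces of $e_y\Theta e_x$, so their dimensions are bounded in terms of $d$. There is a $u$-equivariant spectral sequence from the groups $\HH_i(B,H_j(M^{\otimes p}))$, with $0\le i\le2$, to $H_*(X)$. Computing these groups with the bar complex exhibits them as subquotients of direct sums of $u$-stable spaces of bounded dimension. As $u^p=1$, we get $(u-1)^s=0$ on $H_*(X)$ for some $s$ depending only on $d$.

Let $w$ be the power of $v$ with $w^m=v^{-1}$. There is an isomorphism $\theta:(M_w)^{\otimes m}\to B[n]$. Since $\mathcal{Z}(B)=k$, the two isomorphisms $\theta\otimes1$ and $1\otimes\theta$ from $(M_w)^{\otimes p}$ to $(M_w)^{\otimes(p-m)}[n]$ differ by a scalar. The isomorphism $\HH_*(B,Y\otimes Y')\cong\HH_*(B,Y'\otimes Y)$ is natural in $Y$ and $Y'$, so $\sigma^m$ acts on $H_*(X(M_w))$ by a scalar. As $\sigma^p=1$ and $p\nmid m$, the action of $\sigma$ on this space is trivial. By \eqref{eq-untwist} we have $\sigma=w^{-1}$ on $H_*(X)$, and so $(\sigma-1)^s=0$ there. Since $u$ commutes with $\sigma$, we get $(u\sigma-1)^{2s}=0$.
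\end{proof}

Put $V=H_{N-2}(X)$. Truncation gives a map $X\to V[N-2]$ in the derived category of $kC_p$. The norm $(\sigma-1)^{p-1}$ vanishes on $V$ and $N$ is even, so we obtain a map
\[
\Ht^0(X)\to\Ht^{N-2}(V)=V^\sigma\subseteq V.
\]

\begin{mydef}
We denote by $\kappa\in V$ the image of $\Fr(\pt)$. It is invariant under the group of the covering.
\end{mydef}

\begin{myprop}\label{prop-key}
Assume that $B$ has infinitely many vertices or that $v$ is not inner.
\begin{enumerate}
\item $\kappa\neq0$.
\item Every nilpotent derivation of $B$ has the form $\ad z$ with $z\in\prod_x\rad(e_xBe_x)$. In particular $v$ is inner.
\end{enumerate}
\end{myprop}
\begin{proof}
(1) By \eqref{eq-rows}, $H_N(X)$ consists of the finitely supported elements of $\mathcal{Z}_{v^{-q}}(B)$. It vanishes by Lemma~\ref{lem-centre} and the assumption. With $V'=H_{N-1}(X)$ we thus have a triangle $V'[N-1]\to X\to V[N-2]$. If $\kappa=0$, then $\Fr(\pt)$ comes from $\Ht^{N-1}(V')$. In odd degrees, multiplication by $\varepsilon$ is induced, up to a non-zero scalar, by
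\[
\sum_{j=0}^{p-1}j\sigma^j=-\sigma(\sigma-1)^{p-2}.
\]
This is zero on $V'$ by Lemma~\ref{lem-small}. Hence $\varepsilon\cdot\Fr(\pt)=0$, contradicting Proposition~\ref{prop-frob}.

(2) Let $\eta$ be a nilpotent derivation and put $u_t=\exp(t\eta)$. Let the generator of $C_p$ act on $X\otimes k[t]$ by $u_t\sigma$. The cycle $\pt_x\otimes\cdots\otimes\pt_x$ is invariant. By Lemma~\ref{lem-small} the norm vanishes on $V\otimes k[t]$ at every value of $t$, and so it vanishes identically. Truncating as above, we obtain a polynomial
\[
\kappa(t)\in\Ht^{N-2}(V\otimes k[t])\subseteq V\otimes k[t]
\]
with $\kappa(0)=\kappa$. By (1) there is $t_0\in k^\times$ with $\kappa(t_0)\neq0$. By \eqref{eq-untwist}, $\kappa(t_0)$ is the image of $\Fr(\pt_x)$, where $\pt_x$ is now viewed in $\HH_0(B,M_{u_{t_0}})$. So this class is non-zero, and Lemma~\ref{lem-pt} shows that $u_{t_0}$ is conjugation by some $z'\in\prod_x(e_xBe_x)^\times$. Since $u_{t_0}$ is unipotent and $B$ is connected, the scalars $\pt_x(z'_x)$ are all equal, and we may take them to be $1$. Then $t_0\eta=\ad(\log z')$.
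\end{proof}

\subsection{The Order of the Twist}
\begin{mydef}
A grading of $A$ is \emph{balanced} if its group is infinite and its covering satisfies $(DB)^{\otimes m}\cong B[n]$.
\end{mydef}

By Lemma~\ref{lem-centre} such an isomorphism is unique up to a scalar, so the group $\pi$ acts on it through a character. In terms of $A$, there are a character $\omega:\pi\to k^\times$ and a generator $\theta\in L$ of trivial degree such that
\begin{equation}\label{eq-omega}
\theta a=\omega(g)\,a\theta\qquad\text{for all }a\in A_g.
\end{equation}
A \emph{refinement} of a grading is a grading that induces it along a group homomorphism.

\begin{mylemma}\label{lem-refine}
A refinement of a balanced grading is balanced if and only if its degrees $c_i$ are trivial.
\end{mylemma}
\begin{proof}
The condition is clearly necessary. If it holds, then the component of $\theta$ of trivial degree for the refinement still generates $L$ and satisfies \eqref{eq-omega}. Lift it to the covering and rescale at the vertices by the values of $\omega$. This gives the required isomorphism.
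\end{proof}

\begin{mylemma}\label{lem-torus}
Let $B$ be the covering of a balanced grading with group $\pi$. There is a $\pi$-stable set $\mathfrak t$ of commuting diagonalisable derivations of $B$ that maps onto $\HH^1(B)$.
\end{mylemma}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra of derivations of $B$. It is closed under Jordan decomposition. Put $\mathfrak u=\prod_x\rad(e_xBe_x)$. The map $\ad:\mathfrak u\to\mathfrak g$ is injective by Lemma~\ref{lem-centre}. By Proposition~\ref{prop-key} its image is the set of nilpotent derivations, and this is also the kernel of the action on $\rad B/\rad^2B$. Hence $\mathfrak g$ acts on $\rad B/\rad^2B$ by diagonalisable operators. A Lie algebra of diagonalisable matrices is abelian, so $\mathfrak g/\ad\mathfrak u$ is abelian.

Let $\mathfrak t_0$ be a maximal set of commuting diagonalisable derivations. It is a subspace. For $\delta\in\mathfrak g$, the block diagonal part $\delta_0$ of $\delta$ with respect to the eigenspaces of $\mathfrak t_0$ is a derivation, and it agrees with $\delta$ on $\rad B/\rad^2B$. The semisimple part of $\delta_0$ lies in $\mathfrak t_0$ by maximality. Thus $\mathfrak g=\mathfrak t_0\oplus\ad\mathfrak u$.

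Let $(\rho_x):\mathfrak g\to\mathfrak u$ be the resulting projection. Each $\ker\rho_x$ is a subalgebra, because it is the sum of $\mathfrak t_0$ and the ideal $\{\ad z\mid z\in\mathfrak u,\ z_x=0\}$. Choose a vertex $x$ in each $\pi$-orbit and put $\rho'_{gx}(\delta)=g\rho_x(g^{-1}\delta g)$. Then $\rho'$ is a $\pi$-equivariant left inverse of $\ad$, and its kernel is an intersection of subalgebras. So $\ker\rho'$ is a $\pi$-stable subalgebra isomorphic to $\mathfrak g/\ad\mathfrak u$, and hence abelian. We take for $\mathfrak t$ the set of semisimple parts of its elements.
\end{proof}

\begin{mythm}\label{thm-p}
If $A$ has a covering with infinite group that satisfies \eqref{eq-cover}, then $\varphi^{2q}$ is inner.
\end{mythm}
\begin{proof}
By Proposition~\ref{prop-key} the given grading is balanced. Call the non-zero spaces $e_jA_ge_i$ the components of a grading, and choose a balanced grading with the largest number of components. Consider the groupoid on $Q_0$ generated by its components, with a relation $S'S=S''$ whenever $0\neq S'S\subseteq S''$. It grades $A$ and $L$. Impose also the relations $c_i=1$. After choosing a spanning tree, we obtain a grading by a vertex group $\pi$ of the quotient. It refines the chosen grading, has the same components, and is balanced by Lemma~\ref{lem-refine}. By construction, a closed walk of trivial degree in $\pi$ has trivial degree in every balanced grading with these components.

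Let $B$ be the covering and put $C=C(B,B)$. This is a complex of finitely generated free $k\pi$-modules. The isomorphism $V\cong H^2(C)$ of \eqref{eq-rows} is given by the $q$-th power of $\theta$. So by Proposition~\ref{prop-key}, $\kappa$ spans a submodule of $H^2(C)$ with character $\omega^{\pm q}$.

We claim that $\HH^1(B)=0$. Let $\mathfrak t$ be as in Lemma~\ref{lem-torus}. Its common eigenspaces grade $B$ by the additive group $G$ of functions $\mathfrak t\to k$. We call these degrees weights. The isomorphism $(DB)^{\otimes m}\cong B[n]$ is unique up to a scalar, so it is homogeneous, of some $\pi$-invariant weight $\alpha\in G$. The cycle $\pt_x\otimes\cdots\otimes\pt_x$ has weight zero, and hence the image of $\kappa$ in $H^2(C)$ has weight $\pm q\alpha$. On the other hand, all classes in $\HH^0(B)$ and $\HH^1(B)$ are represented in weight zero. If $\alpha\neq0$, then the summand of $C$ of weight $\pm q\alpha$ contradicts Lemma~\ref{lem-group}. Thus $\alpha=0$.

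Now refine the grading of $A$ to one by $G\rtimes\pi$: an element of $e_jA_ge_i=e_{(j,1)}Be_{(i,g)}$ of weight $\gamma$ gets the degree $(\gamma,g)$. As $\alpha=0$, this grading is balanced by Lemma~\ref{lem-refine}. By maximality it has the same components as before, so each $\delta\in\mathfrak t$ acts on each $e_yBe_x$ by a scalar. By the construction of $\pi$, the signed sum of these scalars along any closed walk in $B$ is zero. Hence $\delta$ is inner, which proves the claim.

We can now apply Lemma~\ref{lem-group} to $C$ itself. It gives $\omega^{2q}=1$, and by \eqref{eq-omega} this means that $L^{\otimes2q}\cong A$.
\end{proof}

\section{The Fractional Calabi--Yau Property}\label{sec-main}
In this section $k$ has arbitrary characteristic. We first deform $A$ to an algebra over a purely transcendental extension of $\Q$, and then treat the semisimple and unipotent parts of the twist in turn.

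\subsection{Generic Relations}
\begin{mylemma}\label{lem-generic}
Let $A$ be graded by $\Z^r$. There are a localisation $O$ of a polynomial ring $\Z[t_1,\dots,t_l]$ at a prime ideal, a local homomorphism $O\to k$ and a graded algebra $\mathbf A=OQ/\mathbf I$ such that:
\begin{enumerate}
\item $\mathbf A$ is free of rank $d$ over $O$, and $\mathbf A\otimes_Ok\cong A$ as graded algebras.
\item The generic fibre of $\mathbf A$ has quiver $Q$ and global dimension at most $2$.
\item $(D\mathbf A)^{\otimes m}\cong\mathbf A_\varphi[n]$ for a degree preserving automorphism $\varphi$ of $\mathbf A$, where $D=\Hom_O(-,O)$.
\end{enumerate}
\end{mylemma}
\begin{proof}
Choose homogeneous arrows and a homogeneous minimal set of relations for $A$, each a combination of parallel paths of lengths between $2$ and $d$. Replace each relation by the combination, with indeterminate coefficients $t_1,\dots,t_l$, of all such paths with the same endpoints and degree. The original coefficients define a map $\Z[t_1,\dots,t_l]\to k$. Let $O$ be the localisation at its kernel, with completion $\widehat O$ and residue field $k_0$. Let $\widehat A$ be the quotient of the complete path algebra over $\widehat O$ by the closed ideal generated by the new relations. Its special fibre is a $k_0$-form of $A$, so $\widehat A$ is finite over $\widehat O$.

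Let $\widehat J$ be its arrow ideal. There is the usual exact sequence of left modules
\[
\bigoplus_{\text{relations}}\widehat Ae_j\to\bigoplus_{\text{arrows}}\widehat Ae_j\to\widehat J\to0,
\]
where $j$ is the target of the relation or arrow, and the second map is right multiplication by the arrows. On the special fibre the first map is injective, because $A$ has global dimension at most $2$. Hence the second map is surjective on $\Tor_1^{\widehat O}(-,k_0)$. As $\widehat A/\widehat J$ is free, the right module $Y=\Tor_1^{\widehat O}(\widehat A,k_0)=\Tor_1^{\widehat O}(\widehat J,k_0)$ satisfies $Y=Y\widehat J$. Thus $Y=0$, and $\widehat A$ is free over $\widehat O$.

By \cite{Len} we have $\dim A/[A,A]=|Q_0|$. By semicontinuity, the geometric generic fibre of $\widehat A$ has at most $|Q_0|$ simple modules. So its arrow ideal is its radical, and $\widehat J^d=0$. Let $\mathbf I$ be generated by the new relations and the paths of length $d$. Then $\mathbf A\otimes_O\widehat O=\widehat A$, which gives (1).

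The second syzygy of the bimodule $\mathbf A$ is free over $O$ and projective on the special fibre, so it is projective. This gives (2). Finally, $(D\mathbf A)^{\otimes m}$ is a perfect complex over $O$ whose special fibre has homology only in degree $n$. It is therefore isomorphic to $\mathbf L[n]$ for an $O$-free bimodule $\mathbf L$. Homogeneous generators $\theta_i$ can be chosen over $k_0$ and lifted to $\mathbf L$. Now (3) follows from Nakayama's lemma and Lemma~\ref{lem-degree}.
\end{proof}

\subsection{The Semisimple Part}
\begin{myprop}\label{prop-ss}
Some positive power of $L$ is isomorphic to $A_v$ for a unipotent automorphism $v$.
\end{myprop}
\begin{proof}
A torus of automorphisms acts faithfully on $J/J^2$, so its rank is at most $|Q_1|$. Suppose that the proposition fails. Among the counterexamples with a given quiver, over all algebraically closed fields, choose $A$ so that a maximal torus $T$ of its automorphism group has the largest rank $r$. Apply Lemma~\ref{lem-generic} to the grading by the character group $\Z^r$ of $T$, and put $F=\Q(t_1,\dots,t_l)$.

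The algebra $\mathbf A\otimes\overline F$ is again a counterexample. Otherwise some power of $\varphi$ has a single eigenvalue on each space of parallel arrows, and these eigenvalues have product $1$ along every closed walk, inverse arrows counting inversely. They are units of $O$, and both properties pass to the special fibre. There they say that this power of $\varphi$ is a vertex scaling times a unipotent automorphism, contrary to the choice of $A$.

By the choice of $r$, the split torus $T$ is a maximal torus for $\mathbf A\otimes\overline F$. It commutes with $\varphi$. The identity component of the centraliser of a maximal torus is the product of the torus and a unipotent group. After replacing $m$ by a multiple, we therefore have a Jordan decomposition $\varphi=\varphi_s\varphi_u$ with $\varphi_s\in T(\overline F)$ and with $\varphi_u$ degree preserving. As $F$ is perfect, $\varphi_s\in T(F)$. Let $\pi\subseteq\Z^r$ be the group of the grading. We will show that
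\begin{equation}\label{eq-four}
\gamma(\varphi_s)^4=1\qquad\text{for all }\gamma\in\pi.
\end{equation}
Then $\varphi_s^4$ is a vertex scaling, and this is a contradiction. We may assume that $\pi\neq0$.

All the data above are defined over $\Z[t_1,\dots,t_l][1/f]$ for a non-zero polynomial $f$, which we choose so that every fibre has quiver $Q$ and global dimension at most $2$. Let $p\equiv-1\pmod m$ be a large prime and put $q=(p+1)/m$. Take a point of $\F_p^l$ at which $f$ does not vanish, and let $A'$ be the fibre at this point, with scalars extended to $\overline\F_p$.

Let $c\in\Z^r$ be the common degree of the $\theta_i$. The graded complex $X(DA')$ is quasi-isomorphic to $C(A',A'_{\varphi^q})[nq]$ with degrees shifted by $qc$. The degrees occurring in $C(A',A'_{\varphi^q})$ lie in a finite set independent of $p$. By Proposition~\ref{prop-frob}, applied to the class of $\pt_x$, the degree zero part of $X(DA')$ is not acyclic. Since $p$ can be arbitrarily large, we get $c=0$.

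Let $B$ be the covering of $A'$ with group $\pi$. Since $c=0$, we have $(DB)^{\otimes m}\cong B_\varphi[n]$. Elements of $T$ are inner on $B$, so \eqref{eq-cover} holds with $v=\varphi_u$. By Theorem~\ref{thm-p}, $\varphi^{2q}$ is inner on $A'$. For $\gamma\in\pi$, the value $\lambda$ of $\gamma(\varphi_s)$ at the chosen point therefore satisfies $\lambda^{2q}=1$. But $\lambda\in\F_p^\times$, and so
\[
\lambda^4=\lambda^{2(p+1)}=\lambda^{2qm}=1.
\]
Thus the product of $f$ and the numerator of $\gamma(\varphi_s)^4-1$ vanishes on $\F_p^l$ for infinitely many primes $p$. It is then the zero polynomial, which proves \eqref{eq-four}.
\end{proof}

\subsection{The Unipotent Part}
\begin{myprop}\label{prop-u}
If $k$ has characteristic zero and $\varphi$ is unipotent, then $\varphi$ is inner.
\end{myprop}
\begin{proof}
Suppose not. Then the nilpotent derivation $\log\varphi$ is not inner. The algebra $A$, the automorphism $\varphi$ and the isomorphism \eqref{eq-CY} are defined over a finitely generated subring of $k$. After inverting one element of this ring, every fibre has quiver $Q$ and global dimension at most $2$, and $\log\varphi$ is not inner on any fibre. The ring has residue fields of every sufficiently large characteristic. Choose one of large characteristic $p\equiv-1\pmod m$, and let $B$ be the geometric fibre. Then \eqref{eq-cover} holds with $v=\varphi$. Taking logarithms as in the proof of Proposition~\ref{prop-key}, we see that $v$ is not inner. That proposition therefore applies and shows that $v$ is inner, a contradiction.
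\end{proof}

\begin{mythm}\label{main}
Every twisted fractionally Calabi--Yau $\K$-algebra $\Lambda$ of global dimension at most $2$ is fractionally Calabi--Yau. In particular, every connected $2$-representation finite $\K$-algebra is fractionally Calabi--Yau.
\end{mythm}
\begin{proof}
Let $(D\Lambda)^{\otimes m}\cong L[n]$. Since $\K$ is perfect, extending scalars to its algebraic closure preserves the global dimension, and by the Noether--Deuring theorem it preserves the order of $L$. Passing to blocks and to Morita equivalent algebras, we may assume that $\Lambda=A$ is as in Section~\ref{sec-prel}. By Proposition~\ref{prop-ss} we may assume that the twist is unipotent. In positive characteristic it then has finite order, and in characteristic zero it is inner by Proposition~\ref{prop-u}. The last statement follows, since connected $2$-representation finite algebras are twisted fractionally Calabi--Yau \cite[Theorem 1.1]{HI11a}.
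\end{proof}

\section{Application to Periodic Algebras}\label{sec-app}
In this section we combine Theorem~\ref{main} with results of \cite{CDIM,Ami,JKM,HI11b}. A self-injective algebra $\Pi$ is twisted periodic if some bimodule syzygy $\Omega^j_{\Pi^e}(\Pi)$, with $j>0$, is stably isomorphic to an invertible bimodule. It is periodic if this bimodule can be taken to be $\Pi$. The order of its Nakayama automorphism modulo inner automorphisms is the order of the invertible bimodule $D\Pi$.

\begin{mycor}\label{cor-triv}
Let $\Lambda$ be a $\K$-algebra of global dimension at most $2$. If the trivial extension $\Lambda\ltimes D\Lambda$ is twisted periodic, then it is periodic.
\end{mycor}
\begin{proof}
By \cite{CDIM}, the trivial extension is twisted periodic if and only if $\Lambda$ has finite global dimension and is twisted fractionally Calabi--Yau, and the same holds with the word twisted removed on both sides. Apply Theorem~\ref{main}.
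\end{proof}

Let $T$ be a basic cluster tilting object with $T[2]\cong T$ in an algebraic $2$-Calabi--Yau category $\mathcal{C}$, and put $\Pi=\End_{\mathcal{C}}(T)$. The derived Auslander-Iyama correspondence \cite[Theorem A]{JKM} gives a stable isomorphism
\begin{equation}\label{eq-JM}
\Omega^4_{\Pi^e}(\Pi)\cong\Hom_{\mathcal{C}}(T,T[-2]).
\end{equation}
The right hand side is inverse to $\Hom_{\mathcal{C}}(T,T[2])\cong D\Pi$. Hence $\Pi$ is periodic as soon as $D\Pi$ has finite order.

\begin{mycor}\label{cor-cluster}
Let $\Lambda$ be a $2$-representation finite $\K$-algebra. Then $[r]\cong\mathrm{id}$ on $\mathcal{C}_\Lambda$ for some $r>0$. If $T\in\mathcal{C}_\Lambda$ is a basic $2\Z$-cluster tilting object, then $\End(T)$ is periodic and its Nakayama automorphism has finite order modulo inner automorphisms. This applies in particular to $\Pi_3(\Lambda)$.
\end{mycor}
\begin{proof}
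We may assume that $\Lambda$ is connected. Let $Y$ be a projective bimodule resolution of $(D\Lambda)^{-1}[2]$ and let $\Gamma$ be its tensor algebra over $\Lambda$. By \cite{Ami,Kel}, $\mathcal{C}_\Lambda$ is the quotient of the perfect derived category of $\Gamma$ by the objects with finite dimensional total homology. Theorem~\ref{main} gives an isomorphism $\theta:\Lambda[r]\to Y^{\otimes m}$ with $m>0$ and $r$ even. We have $r>0$, because $Y$ has no homology in negative degrees and $H_0(\Gamma)=\Pi_3(\Lambda)$ is finite dimensional.

The maps $\theta\otimes1$ and $1\otimes\theta$ from $Y[r]$ to $Y^{\otimes(m+1)}$ differ by a central unit $z$ of $\Lambda$. The centre acts in the same way on both sides of $Y$, and $\theta$ commutes with $Y^{\otimes m}$ by the interchange law. Hence $z^m=1$. Replacing $\theta$ by $\theta^{\otimes m}$, we may assume that $z=1$. The triangle
\[
\Gamma\otimes_\Lambda Y\otimes_\Lambda\Gamma\to\Gamma\otimes_\Lambda\Gamma\to\Gamma
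\]
now shows that $\theta$ extends to a morphism of $\Gamma$-bimodules $\Gamma[r]\to\Gamma$. Its cone has the homology of $\bigoplus_{j<m}Y^{\otimes j}$, which is finite dimensional. So it induces an isomorphism $[r]\cong\mathrm{id}$ on $\mathcal{C}_\Lambda$. For $\Pi=\End(T)$ we get $(D\Pi)^{\otimes r/2}\cong\Hom(T,T[r])\cong\Pi$, and periodicity follows from \eqref{eq-JM}. Finally, $\Pi_3(\Lambda)$ is the endomorphism algebra of a $2\Z$-cluster tilting object by \cite{IO13}.
\end{proof}

\begin{myex}
Let $(S,W)$ be a species with potential whose Jacobian algebra is $\Pi_3(\Lambda)$ for a $2$-representation finite algebra $\Lambda$. Under the hypotheses of \cite{Sod}, mutating $(S,W)$ along a Nakayama orbit produces the endomorphism algebra of another $2\Z$-cluster tilting object in $\mathcal{C}_\Lambda$. By Corollary~\ref{cor-cluster}, all Jacobian algebras obtained in this way are periodic. No formula for the Nakayama automorphism is needed.
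\end{myex}

We call a potential $W$ on a quiver $Q$ \emph{weighted homogeneous} if there are $h\ge1$ and degrees $\deg:Q_1\to\{0,\dots,h\}$ for which $W$ is homogeneous of degree $h$. The case $h=1$ is that of a cut.

\begin{mycor}\label{cor-QP}
Let $k$ have characteristic zero, and let $(Q,W)$ be a self-injective quiver with a weighted homogeneous potential. Then its Jacobian algebra $\Pi$ is periodic, and the Nakayama automorphism of $\Pi$ has finite order modulo inner automorphisms.
\end{mycor}
\begin{proof}
We may assume that $\Pi$ is connected. The group $G$ of $h$-th roots of unity acts on $\Pi$ through the grading. The skew group algebra $\Pi\rtimes G$ is self-injective. It is the Jacobian algebra of the lift of $W$ to the quiver with vertices $Q_0\times\{0,\dots,h-1\}$ and with an arrow $(a,s):(i,s)\to(j,s+\deg a\bmod h)$ for each $a:i\to j$. The arrows with $s+\deg a\ge h$ form a cut. By \cite{HI11b}, $\Pi\rtimes G$ is therefore the $3$-preprojective algebra of a $2$-representation finite algebra.

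Corollary~\ref{cor-cluster} gives an isomorphism of bimodules $(D\Pi)^{\otimes j}\rtimes G\cong\Pi\rtimes G$ for some $j>0$. Restricting to $\Pi$-bimodules and using the Krull--Schmidt theorem, we get $(D\Pi)^{\otimes j}\cong\Pi_g$ for some $g\in G$. So $D\Pi$ has finite order. Periodicity follows from \eqref{eq-JM}, applied to the cluster category of $(Q,W)$.
\end{proof}

\end{document}
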